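\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vph}{\boldsymbol{\varphi}}
\newcommand{\vPh}{\boldsymbol{\Phi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{A short existence proof for compressible viscoelastic\\ rate-type fluids with stress diffusion}
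\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bul\'{\i}\v{c}ek, Feireisl and M\'alek on global weak solutions with finite energy data for compressible viscoelastic rate-type fluids with stress diffusion. The solution is obtained by one passage to the limit in a system of ordinary differential equations coupled to a linear parabolic equation. The effective viscous flux identity follows from H\"older's inequality and the equation of continuity. Neither compensated compactness nor the theory of renormalized solutions is needed.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the existence theorem of Bul\'{\i}\v{c}ek, Feireisl and M\'alek \cite{BFM} for compressible viscoelastic rate-type fluids with stress diffusion and spherical elastic strain $b$. The model is derived in \cite{BFM}; its incompressible counterpart is studied in \cite{BMPS}. We prove the theorem under its original hypotheses, without invoking any result of \cite{BFM} or of the existence theory for the compressible Navier--Stokes system.

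The argument of \cite{BFM}, the only one known to us, extends the theory of Lions \cite{Li} and Feireisl \cite{Fe}. A Galerkin system is coupled to a singular parabolic equation for $b$, and two consecutive limits are taken, as in \cite{FKP}. Compactness of the density rests on the DiPerna--Lions theory \cite{DL} and on the effective viscous flux identity, whose usual proof requires the Div--Curl lemma or a commutator estimate for the Riesz transforms. We keep Lions' general plan. We also keep the decisive observation of \cite{BFM} that the equation for $b$ turns the extra stress into an additional bulk viscosity. The proof is simplified in three ways.

\begin{itemize}
\item \emph{There is only one limit.} Both the velocity and $b$ are trigonometric polynomials of degree $n$, and the artificial diffusion of the density is $n^{-1/4}$. The Galerkin errors are then so small that the compactness argument applies directly to the Galerkin solutions. No nonlinear parabolic equation is solved, and no $L^q$ parabolic theory is used.
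\item \emph{There is no compensated compactness.} We test the approximate momentum equation with a field that tends to zero uniformly. The inertial term then vanishes in the limit for an elementary reason, see \eqref{inertia}. The limit equations for the momentum and for $b$ play no role in proving compactness.
\item \emph{There is no renormalization theory.} The only identity needed, the balance of $\int\vr\log\vr$, is obtained by a few lines of computation.
\end{itemize}

Several devices are borrowed. Convecting the momentum by the total mass flux comes from Brenner's model, see \cite{FV}. Tying the diffusion to the resolution is familiar from convergent numerical schemes \cite{Ka}. Projecting a regularized chemical potential is standard for phase field equations \cite{EG}. Lemma \ref{Lvel} is a form of the compactness of the kinetic energy known from \cite{Li}. The Appendix uses the mollification of \cite{DL}, with a kernel of the kind used in \cite{CDDW} to regularize an entropy. A different, multilevel construction for Newtonian fluids can be found in \cite{CMZ}.

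The theorem is stated in Section \ref{M}. In Section \ref{AP} we write down the approximate system and derive uniform bounds. Section \ref{PP} gives the pressure estimate and Section \ref{S} the compactness of the density. In Section \ref{E} we solve the approximate system and complete the proof.

\section{Mathematical model, main result}\label{M}

Let $\Omega=(\R/2\mathbb{Z})^N$ with $N\le 3$, let $T>0$ be arbitrary, and put $Q=(0,T)\times\Omega$.

\subsection{Field equations, constitutive relations}

The density $\vr$, the velocity $\vv$ and the strain $b$ are governed by
\begin{align}
\partial_t\vr+\Div(\vr\vv)&=0,\label{M1}\\
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vv)+\nabla p(\vr)+\Div\bK(b)&=\Div\bS(\nabla\vv),\label{M2}\\
\partial_t b+\vv\cdot\nabla b+\tfrac1\nu\big(e'(b)-\sigma\Delta b\big)&=\tfrac23\, b\Div\vv,\label{M3}
\end{align}
with $(\vr,\vr\vv,b)(0)=(\vr_0,\vm_0,b_0)$. Here
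\begin{align*}
\bS(\nabla\vv)&=\mu\big(\nabla\vv+(\nabla\vv)^T-\tfrac23\Div\vv\,\bI\big)+\lambda\Div\vv\,\bI,\\
\bK(b)&=\big(p_{\rm el}(b)+\tfrac23\sigma b\Delta b\big)\bI+\sigma\big(\nabla b\otimes\nabla b-\tfrac12|\nabla b|^2\bI\big),
\qquad p_{\rm el}(b)=-e(b)-\tfrac23 be'(b),
\end{align*}
and
\[
p(\vr)=a\vr^\gamma,\qquad \Psi(\vr)=\frac{a}{\gamma-1}\vr^\gamma,\qquad e(b)=a_1b^\alpha-a_2\log b .
\]
The constants $\mu,\nu,\sigma,a,a_1,a_2$ are positive and $\lambda\ge0$. We set $e=+\infty$ on $(-\infty,0]$.

It is convenient to write
\[
w=e'(b)-\sigma\Delta b,\qquad L(b,\vph)=\vph\cdot\nabla b-\tfrac23\,b\Div\vph .
\]
Equation \eqref{M3} then reads $\partial_tb+L(b,\vv)+w/\nu=0$. The same bilinear expression describes the elastic force: if $b\in L^2(0,T;H^2)$, $e(b)\in L^1(Q)$ and $w\in L^2(Q)$, then
\begin{equation}\label{force}
\int_Q\bK(b):\nabla\vph=\int_Q w\,L(b,\vph)\qquad\text{for all }\vph\in C^1(\overline Q;\R^N).
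\end{equation}
Indeed,
\[
p_{\rm el}(b)+\tfrac23\sigma b\Delta b=-e(b)-\tfrac23bw,\qquad
\Div\big(\nabla b\otimes\nabla b-\tfrac12|\nabla b|^2\bI\big)=\Delta b\,\nabla b,
\]
and $\nabla e(b)=e'(b)\nabla b$. The last identity holds for the truncations $\min\{\max\{b,1/k\},k\}$, hence for $b$ by dominated convergence.

\subsection{Weak solutions, main result}

We use the notion of solution from \cite{BFM}. As usual, $|\vm_0|^2/\vr_0$ means $0$ where $\vr_0=0$ and $\vm_0=0$, and $+\infty$ where $\vr_0=0$ and $\vm_0\ne0$. The initial energy is
\[
E_0=\int_\Omega\Big[\frac{|\vm_0|^2}{2\vr_0}+\Psi(\vr_0)+\frac\sigma2|\nabla b_0|^2+e(b_0)\Big].
\]

\begin{Definition}\label{D}
A triple $(\vr,\vv,b)$ with $\vr\ge0$ and $b>0$ a.e.\ in $Q$ is a \emph{dissipative weak solution} if the following conditions hold.
\begin{itemize}
\item For all scalar $\varphi$ and vector $\vph$ of class $C^1_c([0,T)\times\Omega)$,
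\begin{gather}
\int_Q\big[\vr\,\partial_t\varphi+\vr\vv\cdot\nabla\varphi\big]=-\int_\Omega\vr_0\varphi(0),\label{W1}\\
\int_Q\Big[\vr\vv\cdot\partial_t\vph+\big(\vr\vv\otimes\vv+p(\vr)\bI+\bK(b)-\bS(\nabla\vv)\big):\nabla\vph\Big]=-\int_\Omega\vm_0\cdot\vph(0).\label{W2}
\end{gather}
\item Equation \eqref{M3} holds a.e.\ in $Q$, and $b(0)=b_0$.
\item For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{W3}
\int_\Omega\Big[\frac12\vr|\vv|^2+\Psi(\vr)+\frac\sigma2|\nabla b|^2+e(b)\Big](\tau)
+\int_0^\tau\!\!\int_\Omega\Big[\bS(\nabla\vv):\nabla\vv+\frac{w^2}{\nu}\Big]\le E_0 .
\end{equation}
\end{itemize}
\end{Definition}

\begin{Theorem}[Bul\'{\i}\v{c}ek, Feireisl, M\'alek \cite{BFM}]\label{T}
Let $\gamma>3$ and $\alpha\ge1$. Suppose that
\[
0\le\vr_0\in L^\gamma(\Omega),\qquad \frac{|\vm_0|^2}{\vr_0}\in L^1(\Omega),\qquad
b_0\in H^1(\Omega)\cap L^\alpha(\Omega),\qquad \log b_0\in L^1(\Omega).
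\]
Then there is a dissipative weak solution of \eqref{M1}--\eqref{M3} with these initial data.
\end{Theorem}

Until Section \ref{vac} we assume that the mass $M=\int_\Omega\vr_0$ is positive.

\subsection{Notation and tools}

We abbreviate $L^p(0,T;Y)$ to $L^pY$ and write $\mean f$ for the mean of $f$ over $\Omega$. By $\Delta^{-1}f$ we denote the solution of $\Delta u=f-\mean f$ with zero mean. Let $X_n$ be the space of real trigonometric polynomials of degree at most $n$ in each variable, and let $P_n$ be the $L^2$-orthogonal projection onto $X_n$. Constants $c,C>0$ do not depend on $n$.

Apart from Sobolev embeddings and the classical theory of linear parabolic equations with smooth coefficients, we use two facts. The first consists of the theorems of M.~Riesz and Calder\'on--Zygmund \cite{Gr}: for $1<q<\infty$,
\begin{equation}\label{CZ}
\|P_nf\|_{L^q}+\|\nabla^2\Delta^{-1}f\|_{L^q}\le C_q\|f\|_{L^q},\qquad P_nf\to f\ \text{ in }L^q .
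\end{equation}
The second is the Aubin--Lions lemma \cite[Corollary 4]{Si}. Let $Y_0\Subset Y\subset Y_1$ be Banach spaces. A sequence bounded in $L^2Y_0$, with time derivatives bounded in $L^1Y_1$, is precompact in $L^2Y$. A sequence bounded in $L^\infty Y_0$, with time derivatives bounded in $L^2Y_1$, is precompact in $C([0,T];Y)$.

We also note that Parseval's identity and the embedding $H^{1/2}\subset L^3$ give
\begin{equation}\label{tail}
\|f-P_nf\|_{L^2}\le Cn^{-1}\|\nabla f\|_{L^2},\qquad \|f-P_nf\|_{L^3}\le Cn^{-1/2}\|\nabla f\|_{L^2}.
\end{equation}

\section{Energy estimates and {\it a priori} bounds}\label{AP}

\subsection{The approximate system}

Let $\ep=n^{-1/4}$. Let $e_n:\R\to\R$ agree with $e$ on $[1/\log n,\log n]$ and continue along the tangent lines outside this interval. We take $n$ so large that the minimum point of $e$ is interior to the interval. Then $e_n$ is convex, and
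\begin{equation}\label{en}
c|s|-C\le e_n(s)\uparrow e(s)\quad(s\in\R),\qquad \operatorname{Lip}(e_n')\le C(\log n)^{\alpha+2}.
\end{equation}
We look for $\vr>0$, $\vv(t)\in X_n^N$ and $b(t)\in X_n$, smooth in $x$ and $C^1$ in $t$, such that
\begin{gather}
\partial_t\vr+\Div\vJ=0,\qquad \vJ:=\vr\vv-\ep\nabla\vr,\label{A1}\\
\int_\Omega\partial_t(\vr\vv)\cdot\vph=\int_\Omega\Big[\vv\cdot(\vJ\cdot\nabla)\vph+p(\vr)\Div\vph-\bS(\nabla\vv):\nabla\vph+wL(b,\vph)\Big]\quad\forall\vph\in X_n^N,\label{A2}\\
\partial_tb+P_nL(b,\vv)+\frac w\nu=0,\qquad w:=P_ne_n'(b)-\sigma\Delta b.\label{A3}
\end{gather}
Existence on $[0,T]$ is shown in Section \ref{solv}. In this section and the next, we omit the index $n$ on the solution.

Let $F_nf\in X_n$ be the convolution of $f$ with the product Fej\'er kernel. This kernel is positive a.e.\ and has integral one. We prescribe
\[
\vr(0)=F_n\vr_0>0,\qquad P_n(\vr\vv)(0)=F_n\vm_0,\qquad b(0)=F_nb_0 .
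\]
The second condition determines $\vv(0)$, since $\vv\mapsto P_n(\vr(0)\vv)$ is positive definite on $X_n^N$. It also gives $\int_\Omega\vr|\vv|^2(0)=\int_\Omega F_n\vm_0\cdot\vv(0)$. By the Cauchy--Schwarz inequality, this quantity is at most $\int_\Omega|F_n\vm_0|^2/F_n\vr_0$. The integrand of $E_0$ is convex in $(\vr_0,\vm_0,b_0,\nabla b_0)$, and $e_n\le e$. Jensen's inequality therefore yields $E_n(0)\le E_0$, where
\[
E_n=\int_\Omega\Big[\frac12\vr|\vv|^2+\Psi(\vr)+\frac\sigma2|\nabla b|^2+e_n(b)\Big].
\]

\subsection{Uniform bounds}

Take $\vph=\vv$ in \eqref{A2}, multiply \eqref{A1} by $\Psi'(\vr)-\frac12|\vv|^2$ and \eqref{A3} by $w$, integrate, and add. The terms $wL(b,\vv)$ and $p(\vr)\Div\vv$ cancel, and we get
\begin{equation}\label{energy}
E_n(\tau)+\int_0^\tau\!\!\int_\Omega\Big[\bS(\nabla\vv):\nabla\vv+\frac{w^2}\nu+\ep\Psi''(\vr)|\nabla\vr|^2\Big]=E_n(0)\le E_0 .
\end{equation}
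On the torus, $\int_\Omega\bS(\nabla\vv):\nabla\vv=\mu\|\nabla\vv\|_{L^2}^2+(\frac\mu3+\lambda)\|\Div\vv\|_{L^2}^2$. The mass is conserved, so
\[
M|\mean\vv|\le\|\vr\vv\|_{L^1}+\|\vr\|_{L^2}\|\vv-\mean\vv\|_{L^2}\le C+C\|\nabla\vv\|_{L^2}.
\]
Since $e_n'$ is nondecreasing, $-\int_\Omega w\Delta b\ge\sigma\|\Delta b\|_{L^2}^2$, whence $\sigma\|\Delta b\|_{L^2}\le\|w\|_{L^2}$. Together with \eqref{en} and \eqref{energy}, these observations give
\begin{equation}\label{B1}
\|\vr\|_{L^\infty L^\gamma}+\|\sqrt\vr\,\vv\|_{L^\infty L^2}+\|\vv\|_{L^2H^1}+\|b\|_{L^\infty H^1}+\|b\|_{L^2H^2}+\|w\|_{L^2(Q)}\le C .
\end{equation}
By H\"older's inequality, $H^1\subset L^6$, \eqref{CZ} and \eqref{A3}, it follows that
\begin{equation}\label{B2}
\|\vr\vv\|_{L^2(Q)}+\|bw\|_{L^2L^{3/2}}+\|L(b,\vv)\|_{L^2L^{3/2}}+\|\partial_tb\|_{L^2L^{3/2}}\le C .
\end{equation}

Next, put $H(\vr)=\int_\Omega\vr\log\vr$. Multiplying \eqref{A1} by $1+\log\vr$, we find
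\begin{equation}\label{entropy}
\int_Q\Big[\vr\Div\vv+\ep\frac{|\nabla\vr|^2}{\vr}\Big]=H(\vr(0))-H(\vr(T)).
\end{equation}
Thus \eqref{energy} and \eqref{entropy} bound $\ep\int_Q(\vr^{\gamma-2}+\vr^{-1})|\nabla\vr|^2$. As $\vr^{\gamma-2}+\vr^{-1}\ge1$, we obtain
\begin{equation}\label{B3}
\|\nabla\vr\|_{L^2(Q)}+\|\nabla\vr^{\gamma/2}\|_{L^2(Q)}\le C\ep^{-1/2},\qquad\text{and so}\qquad \|\vJ\|_{L^2(Q)}\le C .
\end{equation}

Finally, we estimate the Galerkin error. By \eqref{B3} and $H^1\subset L^6$, we have $\|p(\vr)\|_{L^1L^3}\le C/\ep$. Interpolating with the bound in $L^\infty L^1$, and using \eqref{tail}, we get for every $\psi\in C^\infty(\overline Q)$
\begin{equation}\label{B4}
\|p(\vr)\|_{L^2L^{3/2}}\le C\ep^{-1/2},\qquad
\|(I-P_n)(\psi\vr)\|_{L^2L^3}\le C_\psi(n\ep)^{-1/2}=C_\psi\ep^{3/2}.
\end{equation}
The product of these two norms is $O(\ep)$. This is the reason for our choice of $\ep$.

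\section{The effective viscous flux and the pressure estimate}\label{PP}

Put
\[
\kappa=\tfrac43\mu+\lambda,\qquad G=\kappa\Div\vv+\tfrac23\,bw .
\]
By \eqref{B1} and \eqref{B2}, $G$ is bounded in $L^2L^{3/2}$. Let $z$ be a function for which
\[
[z]:=\|z\|_{L^\infty L^\gamma}+\|\partial_tz\|_{L^2H^{-1}}
\]
is finite, and define
\[
\vPh=\nabla\Delta^{-1}P_nz\in H^1(0,T;X_n^N),\qquad \vA=\vr\,\partial_t\vPh+(\vJ\cdot\nabla)\vPh .
\]
Since $\gamma>3$, we have $W^{1,\gamma}\Subset C(\Omega)$. Hence \eqref{CZ}, \eqref{B1} and \eqref{B3} give
\begin{equation}\label{Phi}
\|\vPh\|_{L^\infty(Q)}+\|\nabla\vPh\|_{L^\infty L^\gamma}+\|\partial_t\vPh\|_{L^2(Q)}+\|\vA\|_{L^2L^{6/5}}\le C[z].
\end{equation}
As $\vPh$ is a gradient, $\int_\Omega\bS(\nabla\vv):\nabla\vPh=\kappa\int_\Omega\Div\vv\Div\vPh$. Taking $\vph=\vPh$ in \eqref{A2}, we arrive at
\begin{equation}\label{basic}
\int_Q\big(p(\vr)-G\big)\big(P_nz-\mean z\big)=\Big[\int_\Omega\vr\vv\cdot\vPh\Big]_{t=0}^{t=T}-\int_Q\vv\cdot\vA-\int_Qw\nabla b\cdot\vPh .
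\end{equation}
By \eqref{B1} and \eqref{Phi}, the right-hand side is at most $C[z]$.

Choose $z=\vr$. Then $[z]\le C$ by \eqref{A1} and \eqref{B3}. The terms containing $G$ or $\mean\vr$ are bounded, so $\int_Qp(\vr)P_n\vr\le C$. By \eqref{B4} we may drop $P_n$, and we conclude that
\begin{equation}\label{press}
\int_Q\vr^{\gamma+1}\le C .
\end{equation}

\section{Compactness}\label{S}

We restore the index $n$; letters without an index now denote limits. By the preceding bounds and the Aubin--Lions lemma, along a subsequence,
\begin{equation}\label{conv}
\begin{aligned}
&\vr_n\to\vr\ \text{ in }C([0,T];H^{-1}),\ \text{ weakly-$*$ in }L^\infty L^\gamma,\ \text{ and weakly in }L^{\gamma+1}(Q),\\
&b_n\to b\ \text{ in }L^2H^1,\ \text{ a.e.\ in }Q,\ \text{ and weakly in }L^2H^2\cap H^1(0,T;L^{3/2}),\\
&\vv_n\wto\vv\ \text{ in }L^2H^1,\qquad w_n\wto w\ \text{ in }L^2(Q).
\end{aligned}
\end{equation}
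Moreover, $\vr_n(t)\wto\vr(t)$ in $L^\gamma$ for every $t$, and $\vr(0)=\vr_0$, $b(0)=b_0$. For the moment $w$ is just a weak limit; it is identified in Section \ref{lim}.

Pairing $H^{-1}$ with $H^1$ shows that $\vr_n\vv_n\to\vr\vv$ in distributions. By \eqref{B2} and \eqref{B3}, therefore,
\begin{equation}\label{flux}
\vr_n\vv_n\wto\vr\vv\quad\text{and}\quad\vJ_n\wto\vr\vv\qquad\text{in }L^2(Q).
\end{equation}
In particular, the equation of continuity \eqref{W1} holds.

\subsection{Strong convergence of the velocity}

\begin{Lemma}\label{Lvel}
$\int_Q(\vr_n+\vr_n^2)|\vv_n-\vv|^2\to0$.
\end{Lemma}

\begin{proof}
The sequence $P_n(\vr_n\vv_n)$ is bounded in $L^2(Q)$. By \eqref{A2} and $H^3\subset C^1$, its time derivative is bounded in $L^1H^{-3}$. Hence it converges to $\vr\vv$ in $L^2H^{-1}$, and
\[
\int_Q\vr_n|\vv_n|^2=\int_QP_n(\vr_n\vv_n)\cdot\vv_n\to\int_Q\vr|\vv|^2 .
\]
By \eqref{conv} and \eqref{flux}, $\int_Q\vr_n\vv_n\cdot\vv$ and $\int_Q\vr_n|\vv|^2$ have the same limit. Thus $\int_Q\vr_n|\vv_n-\vv|^2\to0$. On the other hand,
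\[
\int_Q\vr_n^{2\gamma/3}|\vv_n-\vv|^2\le\|\vr_n\|_{L^\infty L^\gamma}^{2\gamma/3}\|\vv_n-\vv\|_{L^2L^6}^2\le C .
\]
Since $1<2<2\gamma/3$, H\"older's inequality finishes the proof.
\end{proof}

\subsection{The effective viscous flux identity}

\begin{Lemma}\label{Lflux}
Let $\psi\in C_c^\infty(Q)$ and $z_n=\psi(\vr_n-\vr)$. Then
\begin{align}
\int_Qz_n\big(p(\vr_n)-\kappa\Div\vv_n-\tfrac23b_nw_n\big)&\to0,\label{F1}\\
\int_Qz_n\big(w_n-\tfrac23\nu\,b_n\Div\vv_n\big)&\to0.\label{F2}
\end{align}
\end{Lemma}

\begin{proof}
We have $\partial_tz_n=(\vr_n-\vr)\partial_t\psi-\psi\Div(\vJ_n-\vr\vv)$. Hence, by \eqref{conv} and \eqref{flux},
\begin{equation}\label{zn}
[z_n]\le C,\qquad z_n\to0\ \text{ in }C([0,T];H^{-1}),\qquad\partial_tz_n\wto0\ \text{ in }L^2H^{-1}.
\end{equation}
Next we claim that
\begin{equation}\label{err}
\int_Q\big(p(\vr_n)+|G_n|+|L(b_n,\vv_n)|\big)\,|z_n-P_nz_n|\to0 .
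\end{equation}
The part $\psi\vr_n$ of $z_n$ is covered by \eqref{B4}. For the other part, \eqref{CZ} gives $(I-P_n)(\psi\vr)\to0$ in $L^{\gamma+1}(Q)\subset L^2L^3$. This suffices, because $p(\vr_n)$ is bounded in $L^{(\gamma+1)/\gamma}(Q)$, while $G_n$ and $L(b_n,\vv_n)$ are bounded in $L^2L^{3/2}$.

\emph{Proof of \eqref{F1}.} Use \eqref{basic} with $z=z_n$, and denote the associated fields by $\vPh_n$ and $\vA_n$. By \eqref{zn} and \eqref{Phi}, $\vPh_n$ tends to zero in $L^\infty L^2$ and is bounded in $L^\infty W^{1,\gamma}$. Since $W^{1,\gamma}\Subset C(\Omega)$, it tends to zero uniformly in $Q$. So the last term in \eqref{basic} tends to zero, and the boundary term is absent because $\psi$ has compact support.

It remains to treat the inertial term, which we split as
\begin{equation}\label{inertia}
\int_Q\vv_n\cdot\vA_n=\int_Q\vv\cdot\vA_n+\int_Q(\vv_n-\vv)\cdot\vA_n .
\end{equation}
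The equation of continuity \eqref{A1} gives
\[
\vA_n=\partial_t(\vr_n\vPh_n)+\sum_j\partial_j(J_{n,j}\vPh_n),
\]
and this tends to zero in distributions because $\vPh_n\to0$ uniformly. Being bounded in $L^2L^{6/5}$, the sequence $\vA_n$ tends to zero weakly in that space. As $\vv\in L^2L^6$, the first integral on the right of \eqref{inertia} tends to zero. By the definitions of $\vA_n$ and $\vJ_n$, the modulus of the second is at most
\begin{multline*}
\|\vr_n(\vv_n-\vv)\|_{L^2(Q)}\Big(\|\partial_t\vPh_n\|_{L^2(Q)}+\|\vv_n\|_{L^2L^6}\|\nabla\vPh_n\|_{L^\infty L^3}\Big)\\
+\ep\|\nabla\vr_n\|_{L^2(Q)}\|\vv_n-\vv\|_{L^2L^6}\|\nabla\vPh_n\|_{L^\infty L^3}.
\end{multline*}
This tends to zero by Lemma \ref{Lvel}, \eqref{B3} and \eqref{Phi}. Thus the left-hand side of \eqref{basic} tends to zero. Since $\mean{z_n}\to0$ uniformly in time, \eqref{err} gives \eqref{F1}.

\emph{Proof of \eqref{F2}.} Multiply \eqref{A3} by $z_n$ and integrate by parts in time. In view of \eqref{err},
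\[
\int_Qz_n\Big(\frac{w_n}\nu-\frac23b_n\Div\vv_n\Big)=\int_0^T\langle\partial_tz_n,b_n\rangle_{H^{-1},H^1}-\int_Qz_n\vv_n\cdot\nabla b_n+o(1).
\]
Here $\partial_tz_n\wto0$ in $L^2H^{-1}$. Also $z_n\vv_n\wto0$ in $L^2(Q)$, because both $\vr_n\vv_n$ and $\vr\vv_n$ converge weakly to $\vr\vv$. Since $b_n\to b$ strongly in $L^2H^1$, both integrals on the right tend to zero.
\end{proof}

\subsection{Strong convergence of the density}

Along a further subsequence,
\[
(\vr_n-\vr)\Div\vv_n\wto D,\qquad(\vr_n-\vr)w_n\wto W\qquad\text{in }L^2L^{6/5}.
\]
Since $b_n\to b$ in $L^2L^6$, relation \eqref{F2} says that $W=\frac23\nu bD$. We insert this in \eqref{F1} and note that $\int_Qz_np(\vr)\to0$ by \eqref{conv}. The result is
\begin{equation}\label{key}
\lim_{n\to\infty}\int_Q\psi\,(\vr_n-\vr)\big(p(\vr_n)-p(\vr)\big)=\int_Q\psi\Big(\kappa+\frac49\nu b^2\Big)D\qquad\text{for all }\psi\in C_c^\infty(Q).
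\end{equation}
For $r,s\ge0$ we have $(r-s)(p(r)-p(s))\ge a|r-s|^{\gamma+1}$. Hence $D\ge0$ a.e.

On the other hand, $H$ is convex and continuous on the nonnegative cone of $L^2(\Omega)$, hence weakly lower semicontinuous there. Therefore \eqref{entropy} and Lemma \ref{Lent} of the Appendix give
\[
\int_QD=\lim_{n\to\infty}\int_Q\vr_n\Div\vv_n-\int_Q\vr\Div\vv\le H(\vr_0)-H(\vr(T))-\int_Q\vr\Div\vv=0 .
\]
Thus $D=0$, and \eqref{key} shows that $\vr_n\to\vr$ in $L^{\gamma+1}_{\rm loc}(Q)$. With \eqref{press}, this yields
\begin{equation}\label{strong}
\vr_n\to\vr\quad\text{in }L^\gamma(Q).
\end{equation}

\section{Approximation scheme and conclusion}\label{E}

\subsection{Solvability of the approximate system}\label{solv}

Fix $n$. By \eqref{A1}, equation \eqref{A2} is equivalent to
\[
\int_\Omega\vr\,\partial_t\vv\cdot\vph=\int_\Omega\Big[-(\vJ\cdot\nabla)\vv\cdot\vph+p(\vr)\Div\vph-\bS(\nabla\vv):\nabla\vph+wL(b,\vph)\Big]\quad\forall\vph\in X_n^N .
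\]
For $\vr>0$ this determines $\partial_t\vv$. Hence \eqref{A1}--\eqref{A3} takes the form
\[
\vr(t)=\mathrm{e}^{\ep t\Delta}\vr(0)-\int_0^t\mathrm{e}^{\ep(t-s)\Delta}\Div(\vr\vv)(s)\,{\rm d}s,\qquad\partial_t(\vv,b)=\mathcal F(\vr,\vv,b).
\]
Let $U_R$ be the set of triples in $C^1(\Omega)\times X_n^N\times X_n$ of norm at most $R$ and with $\vr\ge1/R$. The map $\mathcal F$ is bounded and Lipschitz on each $U_R$. The heat semigroup preserves the bounds on $\vr$ that define $U_R$, and $\|\mathrm{e}^{\ep t\Delta}f\|_{C^1}\le C_nt^{-1/2}\|f\|_{C^0}$ for $t\le T$. By Banach's fixed point theorem, data in $U_R$ give a solution with values in $U_{2R}$, on a time interval whose length depends only on $R$ and $n$. This solution is classical, because $\vr$ solves a linear parabolic equation whose initial value and coefficients are smooth in $x$.

The identity \eqref{energy} holds as long as the solution exists. Since $X_n$ has finite dimension, it bounds $\int_0^t\|\Div\vv\|_{L^\infty}$. The minimum principle
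\[
\vr(t)\ge\min\vr(0)\,\exp\Big(-\int_0^t\|\Div\vv\|_{L^\infty}\Big)
\]
then keeps $\vr$ away from zero. Consequently \eqref{energy} bounds $\vv$ and $b$ in $X_n$. The integral equation for $\vr$, being linear with a bounded coefficient, now bounds $\|\vr\|_{C^1}$. The solution thus stays in one set $U_R$, and it extends to $[0,T]$.

\subsection{Passage to the limit}\label{lim}

\emph{The equation for $b$.} By \eqref{en}, \eqref{energy} and Fatou's lemma,
\[
\int_Qe_k(b)\le\liminf_{n\to\infty}\int_Qe_n(b_n)\le C\qquad\text{for every large }k .
\]
Letting $k\to\infty$, we get $e(b)\in L^1(Q)$. In particular $b>0$ a.e., and so $e_n(b_n)\to e(b)$ and $e_n'(b_n)\to e'(b)$ a.e. By \eqref{tail} and \eqref{en},
\[
\|(I-P_n)e_n'(b_n)\|_{L^2(Q)}\le Cn^{-1}(\log n)^{\alpha+2}\to0 .
\]
Hence $e_n'(b_n)\wto w+\sigma\Delta b$ in $L^2(Q)$. The weak and the a.e.\ limits agree, so $w=e'(b)-\sigma\Delta b$.

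By \eqref{conv}, $L(b_n,\vv_n)\wto L(b,\vv)$ in $L^1(Q)$. Testing \eqref{A3} with trigonometric polynomials, we obtain \eqref{M3} in distributions. All its terms lie in $L^2L^{3/2}$, so it holds a.e.

\emph{The momentum equation.} Fix $k$, take $\vph\in C_c^1([0,T);X_k^N)$ in \eqref{A2}, and integrate by parts in time. By Lemma \ref{Lvel}, \eqref{flux} and \eqref{B3},
\[
\vv_n\otimes\vJ_n=\vr_n(\vv_n-\vv)\otimes\vv_n+\vv\otimes\vr_n\vv_n-\ep\,\vv_n\otimes\nabla\vr_n\wto\vr\vv\otimes\vv\quad\text{in }L^1(Q).
\]
Further, $p(\vr_n)\to p(\vr)$ in $L^1(Q)$ by \eqref{strong}, $L(b_n,\vph)\to L(b,\vph)$ in $L^2(Q)$, and $F_n\vm_0\to\vm_0$ in $L^1(\Omega)$. Passing to the limit and using \eqref{force}, we get \eqref{W2} for such $\vph$. A general test function $\vph$ is the $C^1$ limit of $F_k\vph$, so \eqref{W2} holds in full.

\emph{The energy inequality.} Along a subsequence, $\vr_n\to\vr$, $\sqrt{\vr_n}(\vv_n-\vv)\to0$ and $\nabla b_n\to\nabla b$ a.e.\ in $Q$. The integrand of $E_n$ is bounded from below and thus converges a.e.\ to the energy density of $(\vr,\vv,b)$. We drop the $\ep$-term in \eqref{energy}, apply Fatou's lemma at a.e.\ fixed $\tau$, and use the weak lower semicontinuity of the dissipation. This gives \eqref{W3}, and proves Theorem \ref{T} when $M>0$.

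\subsection{The case of zero mass}\label{vac}

If $M=0$, then $\vr_0=0$ and $\vm_0=0$. Take $\vr_n(0)=1/n$ and $\vv_n(0)=0$, so that $E_n(0)\le E_0+o(1)$. Subtract $\mean\vv\cdot\mean\vph$ from the right-hand side of \eqref{A2}. The dissipation then contains $|\mean\vv|^2$, which restores \eqref{B1}. The new term vanishes on gradients, so \eqref{press}, \eqref{conv}, \eqref{flux} and Lemma \ref{Lvel} are obtained as before. Now \eqref{strong} holds with $\vr=0$, by \eqref{press} and conservation of mass.

Sections \ref{solv} and \ref{lim} apply and produce a solution, except that \eqref{W2} contains the extra term $\int_0^T\mean\vv\cdot\mean\vph$. All other terms of \eqref{W2} vanish when $\vph$ is independent of $x$. Hence $\mean\vv=0$, and the extra term is zero. The proof of Theorem \ref{T} is complete. \qed

\section{Appendix}

\begin{Lemma}\label{Lent}
Let $0\le\vr\in C_{\rm weak}([0,T];L^2)$ have positive mass, let $\vv\in L^2H^1$, and suppose that $\partial_t\vr+\Div(\vr\vv)=0$ in distributions. Then
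\[
H(\vr(T))-H(\vr(0))=-\int_Q\vr\Div\vv .
\]
\end{Lemma}

\begin{proof}
Let $k(y)=c\exp(-\sqrt{1+|y|^2})$, normalized to have integral one over $\R^N$. For periodic $f$, put
\[
f^\delta(x)=\int_{\R^N}k(y)f(x-\delta y)\,{\rm d}y .
\]
This is convolution with a smooth, strictly positive periodic kernel. So $\vr^\delta$ is bounded away from zero and belongs to $H^1(0,T;C^1(\Omega))$. Since $|\nabla k|\le k$, we also have $\delta|\nabla\vr^\delta|\le\vr^\delta$. Multiplying $\partial_t\vr^\delta+\Div(\vr\vv)^\delta=0$ by $1+\log\vr^\delta$, we obtain
\[
H(\vr^\delta(T))-H(\vr^\delta(0))=\int_Q(\vr\vv)^\delta\cdot\frac{\nabla\vr^\delta}{\vr^\delta}
=-\int_Q\vr^\delta\Div\vv+\int_Q\mathbf r_\delta\cdot\frac{\delta\nabla\vr^\delta}{\vr^\delta},
\]
where
\[
\mathbf r_\delta=\frac{(\vr\vv)^\delta-\vr^\delta\vv}{\delta}=\int_{\R^N}k(y)\,\vr(t,x-\delta y)\,\frac{\vv(t,x-\delta y)-\vv(t,x)}\delta\,{\rm d}y .
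\]
For each $y$, the factor multiplying $k(y)$ has $L^1(Q)$ norm at most $|y|\,\|\vr\|_{L^2(Q)}\|\nabla\vv\|_{L^2(Q)}$. As $\delta\to0$, it converges in $L^1(Q)$ to $-\vr\,(y\cdot\nabla)\vv$. This limit is odd in $y$ and $k$ is even, so $\mathbf r_\delta\to0$ in $L^1(Q)$ by dominated convergence. Finally, $\vr^\delta\to\vr$ in $L^2(Q)$, and $\vr^\delta(t)\to\vr(t)$ in $L^2(\Omega)$ for $t=0,T$. Letting $\delta\to0$ proves the lemma.
\end{proof}

\end{document}
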